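\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lmma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thrm]{Remark}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E\,}
\newcommand{\bbp}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\uy}{\underline{y}}

\title{Small-time expansions for the tails of L\'evy processes:\\
a proof by squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process whose L\'evy density is smooth away from zero.
Figueroa-L\'opez and Houdr\'e proved that $\bbp(X_t\ge y)$, $y>0$, has an
expansion of any order $n$ in powers of $t$. We give a short proof. Once the
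number of large jumps is recorded as a second coordinate, the tail probability
is squeezed between two smooth functions of $t$ with the same Taylor polynomial
of degree $n$. No tail estimate for the small jumps is needed. The argument
gives an explicit error bound for all $t>0$, and it also shows that the
expansion holds with two fewer derivatives of the L\'evy density.
\end{abstract}

\section{Introduction}

The law of a L\'evy process $X=(X_t)_{t\ge0}$ is determined by its triplet
$(\sigma^2,b,\nu)$, or equivalently by its generator
\[
 Lg(x)=\frac{\sigma^2}{2}g''(x)+bg'(x)
 +\int\big(g(x+u)-g(x)-ug'(x)\mathbf 1_{\{|u|\le1\}}\big)\,\nu(du).
\]
Its distribution function is rarely available in closed form, and in
high-frequency statistics or short-maturity option pricing one works with
small-time approximations instead. We suppose throughout that $\nu$ has a
density $s$. The classical first-order result is then
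$\bbp(X_t\ge y)=t\,\nu([y,\infty))+o(t)$ for $y>0$ (see
\cite[Corollary 8.9]{Sato}).

Higher orders were considered by R\"uschendorf and Woerner \cite{RW}, following
L\'eandre \cite{Leandre}. Figueroa-L\'opez and Houdr\'e
\cite[Theorem 3.2]{FH} corrected the coefficients and proved that
\begin{equation}\label{Goal}
 \bbp(X_t\ge y)=e^{-\lambda t}\sum_{j=1}^n c_j\frac{t^j}{j!}+O(t^{n+1}),
 \qquad t\to0,
\end{equation}
uniformly in $y\ge\uy>0$, when $s$ has $2n+1$ derivatives that are bounded away
from the origin. Here $\lambda$ is the rate of the large jumps, defined by a
smooth cutoff at a level $\eps<\uy/(n+1)\wedge1$, and the $c_j$ are given in
\eqref{Coef} below. Some smoothness is necessary, as the examples of Marchal
\cite{Marchal} show. For subordinators, Barndorff-Nielsen and Hubalek \cite{BH}
expand the density by Laplace inversion, under conditions on $s$ near zero.
Duval and Mariucci \cite{DM} give non-asymptotic bounds at first order.

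The proof in \cite{FH} distinguishes three cases according to the number $k$ of
large jumps. For $k=0$ it invokes an exponential tail estimate for processes
with bounded jumps. For $k>n$ it uses the Poisson tail. For $1\le k\le n$ it
expands to order $n-k$, controls each remainder through a multinomial formula
for the powers of the generator, and then rearranges the resulting double sum.
The extensions in \cite{FGH,FLO} follow the same scheme, including the
exponential estimate, and we know of no simpler proof of \eqref{Goal}.

We replace these steps by one comparison. Let $X^\eps$ be the small-jump part of
$X$ and let $N$ count the large jumps. Then
$\bbp(X_t\ge y)=\bbe F(X_t^\eps,N_t)$, for a function $F(x,i)$ that is smooth in
$x$ except on the level $i=0$. On that level we replace $F$ by $0$ to get a lower
bound, and by a smooth step to get an upper bound. The two smooth functions so
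obtained differ only at distance more than $n\eps$ from the starting point, which
$n$ applications of the generator of $X^\eps$ cannot reach. Their expectations
therefore have the same Taylor polynomial in $t$, and the binomial theorem
identifies it with the one in \eqref{Goal}. Apart from calculus, only the
L\'evy--Khintchine and It\^o formulas are used.

Several ingredients are borrowed. The smooth cutoff, and the fact that one large
jump regularizes an indicator, come from \cite{FH}. Taylor expansion through
powers of the generator is the iterated Dynkin formula of \cite{HPS}. The finite
range of the small-jump generator appears in \cite[Section 4]{FH}, where it
removes some terms from the coefficients, and the analogous property of graph
Laplacians gives the short-time heat kernel asymptotics of Keller, Lenz, M\"unch,
Schmidt and Telcs \cite{KLMST}. Our contribution is the two-sided comparison on
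the enlarged state space.

Section \ref{SecMain} contains the proof, followed by a version with weaker
smoothness assumptions. In Section \ref{SecCoef} we recover the description of
the coefficients in terms of $L$ found in \cite[Section 4]{FH}. The results for
$\bbp(X_t\le-y)$ follow by considering $-X$.

\section{Expansions for the tail distribution}\label{SecMain}

Write $C_b^m$ for the functions on $\bbr$ with bounded continuous derivatives of
orders $0,\dots,m$, and $\|g\|_m:=\max_{k\le m}\sup_x|g^{(k)}(x)|$. Our
assumption on the L\'evy density will be, for a suitable $m$,
\begin{equation}\tag{$\mathrm H_m$}
 s\in C^m(\bbr\setminus\{0\}),\qquad
 \sup_{|x|>\delta}|s^{(k)}(x)|<\infty
 \quad\text{for all }0\le k\le m\text{ and }\delta>0.
\end{equation}
Fix $0<\eps<1$ and $\chi\in C^\infty$ with
$\mathbf 1_{[-\eps/2,\eps/2]}\le\chi\le\mathbf 1_{[-\eps,\eps]}$, and set
\[
 s_\eps:=\chi s,\qquad \bar s_\eps:=(1-\chi)s,\qquad
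 \lambda:=\int\bar s_\eps(u)\,du,\qquad
 b_\eps:=b-\int_{|u|\le1}u\,\bar s_\eps(u)\,du .
\]
Write $\bar s_\eps=\lambda q$ with $q$ a probability density, taken to be standard
normal if $\lambda=0$. Under $(\mathrm H_m)$ we have $q\in C_b^m$. By the
L\'evy--Khintchine formula,
\begin{equation}\label{Decomp}
 X_t\overset{d}{=}X_t^\eps+\xi_1+\dots+\xi_{N_t},
\end{equation}
where $X^\eps$ is a L\'evy process with triplet $(\sigma^2,b_\eps,s_\eps(u)du)$,
$N$ is a Poisson process of rate $\lambda$, the $\xi_i$ have density $q$, and all
of these are independent. The generator of $X^\eps$ is
\[
 L_\eps g(x)=\frac{\sigma^2}{2}g''(x)+b_\eps g'(x)
 +\int_{-\eps}^{\eps}\big(g(x+u)-g(x)-ug'(x)\big)s_\eps(u)\,du .
\]

We use three elementary properties of $L_\eps$. First, it has range $\eps$:
\begin{equation}\label{Range}
 g=0\text{ on }(-\infty,a)\quad\Longrightarrow\quad
 L_\eps g=0\text{ on }(-\infty,a-\eps).
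\end{equation}
Second, the $k$th derivative in $x$ of the expression in parentheses is at most
$\frac12u^2\|g\|_{k+2}$ in absolute value. So $L_\eps$ maps $C_b^{m+2}$ into
$C_b^m$, and
\begin{equation}\label{Bound}
 \|L_\eps g\|_m\le M_0\|g\|_{m+2},\qquad
 M_0:=\frac{\sigma^2}{2}+|b_\eps|+\frac12\int u^2s_\eps(u)\,du .
\end{equation}
Third, Dynkin's formula holds:
\begin{equation}\label{Dynkin}
 \bbe g(X_t^\eps)=g(0)+\int_0^t\bbe L_\eps g(X_r^\eps)\,dr,\qquad g\in C_b^2 .
\end{equation}
Indeed, by It\^o's formula $g(X_t^\eps)-\int_0^tL_\eps g(X_r^\eps)dr$ is a local
martingale, and it is bounded on bounded time intervals. The integrand in
\eqref{Dynkin} is continuous in $r$, because $X^\eps$ is continuous in
probability.

We now add the jump counter. Let $\calC^m$ be the space of functions $G(x,i)$ on
$\bbr\times\{0,1,2,\dots\}$ with $G(\cdot,i)\in C_b^m$ and
$\|G\|_m:=\sup_i\|G(\cdot,i)\|_m<\infty$. Let $L_\eps$ act on the variable $x$,
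and put
\[
 SG(x,i):=G(x,i+1),\qquad K:=L_\eps+\lambda S,\qquad M:=M_0+\lambda .
\]
For bounded measurable $G$, define
\begin{equation}\label{DefU}
 U_tG:=e^{\lambda t}\,\bbe G(X_t^\eps,N_t)
 =\sum_{i\ge0}\frac{(\lambda t)^i}{i!}\,\bbe G(X_t^\eps,i).
\end{equation}

\begin{lmma}\label{LemDer}
If $G\in\calC^{2k}$, $k\ge1$, then $t\mapsto U_tG$ is of class $C^k$ on
$[0,\infty)$, and
\[
 \frac{d^k}{dt^k}U_tG=U_tK^kG,\qquad
 |U_tK^kG|\le e^{\lambda t}M^k\|G\|_{2k}.
\]
\end{lmma}

\begin{proof}
By \eqref{Bound}, $\|KG\|_m\le M\|G\|_{m+2}$. This gives the inequality, and
reduces the rest to $k=1$. By \eqref{Dynkin}, $\bbe G(X_t^\eps,i)$ has the
continuous derivative $\bbe L_\eps G(X_t^\eps,i)$, and both are bounded uniformly
in $t$ and $i$. So the series \eqref{DefU} can be differentiated term by term,
which gives $U_tL_\eps G+\lambda U_tSG$.
\end{proof}

With $\bar s_\eps^{*i}$ denoting the $i$-fold convolution, the coefficients of
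\cite{FH} are
\begin{equation}\label{Coef}
 c_j:=\sum_{i=1}^j\binom ji L_\eps^{j-i}\hat f_i(0),
 \qquad\text{where}\quad
 \hat f_i(x):=\int_{y-x}^\infty\bar s_\eps^{*i}(u)\,du ,
\end{equation}
and we put $c_0:=0$.

\begin{thrm}\label{Main}
Let $\uy>0$, $n\ge1$ and $0<\eps<(\uy/n)\wedge1$, and assume
$(\mathrm H_{2n+1})$. Then there is a constant $B$, given in \eqref{DefB}, such
that for all $y\ge\uy$ and all $t>0$,
\begin{equation}\label{MainBound}
 \bigg|\bbp(X_t\ge y)-e^{-\lambda t}\sum_{j=1}^nc_j\frac{t^j}{j!}\bigg|
 \le B\,\frac{(Mt)^{n+1}}{(n+1)!}.
\end{equation}
\end{thrm}

\begin{proof}
Let $F(x,i):=\bbp(x+\xi_1+\dots+\xi_i\ge y)$, so that
$F(\cdot,0)=\mathbf 1_{[y,\infty)}$ and $\lambda^iF(\cdot,i)=\hat f_i$ for
$i\ge1$. Fix $a\in(n\eps,\uy)$ and a smooth function $\phi$ with
\[
 \mathbf 1_{[\uy,\infty)}\le\phi\le\mathbf 1_{[a,\infty)}.
\]
Define $F_-$ and $F_+$ to be equal to $F$ for $i\ge1$, with $F_-(\cdot,0):=0$ and
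$F_+(\cdot,0):=\phi$. Then $F_-\le F\le F_+$, and \eqref{Decomp} gives
\begin{equation}\label{Squeeze}
 U_tF_-\;\le\;e^{\lambda t}\,\bbp(X_t\ge y)\;\le\;U_tF_+ .
\end{equation}
For $i\ge1$ we have $\partial_xF(x,i)=\bbe q(y-x-\xi_2-\dots-\xi_i)$. Hence
$F_\pm\in\calC^{2n+2}$, with
\begin{equation}\label{DefB}
 \|F_\pm\|_{2n+2}\le B:=\max\big\{\|\phi\|_{2n+2},\,\|q\|_{2n+1}\big\}.
\end{equation}
Since $L_\eps$ and $S$ commute, the binomial theorem gives, for $0\le j\le n$,
\begin{equation}\label{Binom}
 K^jF_\pm(x,0)=L_\eps^jF_\pm(x,0)+\sum_{i=1}^j\binom jiL_\eps^{j-i}\hat f_i(x).
\end{equation}
At $x=0$ the first term on the right vanishes by \eqref{Range}, because
$a>n\eps$, and the sum is $c_j$. So, by Lemma \ref{LemDer}, both sides of
\eqref{Squeeze} have the derivatives $c_0,\dots,c_n$ at $t=0$, and Taylor's
theorem yields
\[
 \bigg|U_tF_\pm-\sum_{j=1}^nc_j\frac{t^j}{j!}\bigg|
 \le e^{\lambda t}B\,\frac{(Mt)^{n+1}}{(n+1)!}.
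\]
By \eqref{Squeeze} the same bound holds for $e^{\lambda t}\bbp(X_t\ge y)$, and
this is \eqref{MainBound}.
\end{proof}

\begin{remk}\hfill
\begin{enumerate}
\item[(i)] Theorem \ref{Main} contains \cite[Theorem 3.2]{FH}, which asks for
$\eps<\uy/(n+1)\wedge1$ and for $t$ below an unspecified threshold. Continuity of
$s^{(2n+1)}$ is used in the proof there, though not listed in the statement.
Proposition \ref{Weak} below shows that it can be dropped.

\item[(ii)] The second coordinate is what makes the squeeze possible. Suppose that
$s(y)>0$ and that $g_-\le\mathbf 1_{[y,\infty)}\le g_+$, with $g_\pm\in C_b^2$ and
$g_-(0)=g_+(0)$. Then $h:=g_+-g_-$ is nonnegative, $h(0)=0$ and $h(y)\ge1$, so
$Lh(0)\ge\int h\,d\nu>0$. Thus $\bbe g_-(X_t)$ and $\bbe g_+(X_t)$ already differ
at first order: one large jump lands where the two functions disagree. For the
pair $(X^\eps,N)$, a large jump leaves the only level on which $F_-$ and $F_+$
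disagree.
\end{enumerate}
\end{remk}

The same two functions $F_\pm$ give the expansion under a weaker hypothesis, if
the last derivative in $t$ is replaced by a difference.

\begin{prop}\label{Weak}
Let $\uy$, $n$ and $\eps$ be as in Theorem \ref{Main}, and assume only
$(\mathrm H_{2n-1})$. Then the left-hand side of \eqref{MainBound} is at most
$Ct^{n+1}$ for all $y\ge\uy$ and $t>0$, with $C$ independent of $y$ and $t$.
\end{prop}

\begin{proof}
Now $F_\pm\in\calC^{2n}$, with norms bounded uniformly in $y$, and
\eqref{Squeeze} and \eqref{Binom} still hold. Fix a sign, and let
$u(t):=U_tF_\pm$, $H:=K^nF_\pm$ and $h:=H(\cdot,0)$. As before,
$u^{(j)}(0)=c_j$ for $j\le n$, and $u^{(n)}(t)=U_tH$. In \eqref{Binom}, at most
$n-1$ powers of $L_\eps$ act on $\hat f_i\in C_b^{2n}$, and $F_\pm(\cdot,0)$ is
smooth. So $h\in C_b^2$, and $\|h\|_2$ and $\|H\|_0$ are bounded uniformly in $y$.
Separating the term $i=0$ in \eqref{DefU} and using \eqref{Dynkin}, we get
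\[
 |u^{(n)}(t)-c_n|
 \le|\bbe h(X_t^\eps)-h(0)|+(e^{\lambda t}-1)\|H\|_0
 \le te^{\lambda t}\big(M_0\|h\|_2+\lambda\|H\|_0\big).
\]
By Taylor's theorem,
$u(t)-\sum_{j=1}^nc_jt^j/j!=(u^{(n)}(\theta t)-c_n)\,t^n/n!$ for some
$\theta\in(0,1)$. The claim follows from \eqref{Squeeze}.
\end{proof}

\section{The coefficients via smooth approximations}\label{SecCoef}

The coefficients $c_j$ depend on the cutoff, but those of the expansion in pure
powers of $t$ do not. We end with a short proof of their description in
\cite[Section 4]{FH}. Let $\varphi$ be a smooth probability density supported in
$[-1,1]$, and put $\varphi_m(x):=m\varphi(mx)$ and
$f_m:=\varphi_m*\mathbf 1_{[y,\infty)}$.

\begin{prop}
Under the assumptions of Proposition \ref{Weak}, as $t\to0$ and uniformly in
$y\ge\uy$,
\[
 \bbp(X_t\ge y)=\sum_{k=1}^nd_k\frac{t^k}{k!}+O(t^{n+1}),
 \qquad
 d_k:=\sum_{j=1}^k\binom kj(-\lambda)^{k-j}c_j=\lim_{m\to\infty}L^kf_m(0).
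\]
\end{prop}

\begin{proof}
The $c_j$ are bounded uniformly in $y$, so the expansion follows from Proposition
\ref{Weak} on multiplying out the series for $e^{-\lambda t}$. To find the limit,
write $L+\lambda=L_\eps+J$, where $Jg(x):=\int g(x+u)\bar s_\eps(u)\,du$. By
Fubini's theorem, $L_\eps$, $J$ and convolution with $\varphi_m$ commute on
$C_b^2$, and $J^if_m=\varphi_m*\hat f_i$ for $i\ge1$. Hence, for $0\le j\le n$,
\[
 (L+\lambda)^jf_m(0)=L_\eps^jf_m(0)
 +\sum_{i=1}^j\binom ji\big(\varphi_m*L_\eps^{j-i}\hat f_i\big)(0).
\]
Since $f_m=0$ on $(-\infty,y-1/m)$, the first term vanishes by \eqref{Range} as
soon as $1/m<y-n\eps$. The sum tends to $c_j$, because each
$L_\eps^{j-i}\hat f_i$ is continuous. It remains to expand
$L^k=((L+\lambda)-\lambda)^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
O.~E. Barndorff-Nielsen and F.~Hubalek.
Probability measures, L\'evy measures and analyticity in time.
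\emph{Bernoulli} 14 (2008), 764--790.

\bibitem{DM}
C.~Duval and E.~Mariucci.
Non-asymptotic control of the cumulative distribution function of L\'evy
processes. arXiv:2003.09281.

\bibitem{FGH}
J.~E. Figueroa-L\'opez, R.~Gong and C.~Houdr\'e.
Small-time expansions of the distributions, densities, and option prices of
stochastic volatility models with L\'evy jumps.
\emph{Stochastic Process. Appl.} 122 (2012), 1808--1839.

\bibitem{FH}
J.~E. Figueroa-L\'opez and C.~Houdr\'e.
Small-time expansions for the transition distributions of L\'evy processes.
\emph{Stochastic Process. Appl.} 119 (2009), 3862--3889. arXiv:0809.0849.

\bibitem{FLO}
J.~E. Figueroa-L\'opez, Y.~Luo and C.~Ouyang.
Small-time expansions for local jump-diffusion models with infinite jump
activity. \emph{Bernoulli} 20 (2014), 1165--1209.

\bibitem{HPS}
C.~Houdr\'e, V.~P\'erez-Abreu and D.~Surgailis.
Interpolation, correlation identities, and inequalities for infinitely divisible
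variables. \emph{J. Fourier Anal. Appl.} 4 (1998), 651--668.

\bibitem{KLMST}
M.~Keller, D.~Lenz, F.~M\"unch, M.~Schmidt and A.~Telcs.
Note on short time behavior of semigroups associated to selfadjoint operators.
arXiv:1509.01993.

\bibitem{Leandre}
R.~L\'eandre.
Densit\'e en temps petit d'un processus de sauts.
In \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247,
Springer, 1987, 81--99.

\bibitem{Marchal}
P.~Marchal.
Small time expansions for transition probabilities of some L\'evy processes.
\emph{Electron. Commun. Probab.} 14 (2009), 132--142.

\bibitem{RW}
L.~R\"uschendorf and J.~H.~C. Woerner.
Expansion of transition distributions of L\'evy processes in small time.
\emph{Bernoulli} 8 (2002), 81--96.

\bibitem{Sato}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
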